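# Integrability of classical and quantum Q-systems in every Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by one argument that the classical and quantum Q-systems of every simple Lie algebra are integrable. The algebra of conserved Laurent polynomials is isomorphic to the ring of Weyl group invariants, and every solution satisfies explicit linear recurrences. In the classical case we construct action–angle variables, determine all rational conserved quantities, and characterize the conserved Laurent polynomials with nonnegative coefficients. Vichitkunakorn's conjecture that his type $B$ dimer Hamiltonians Poisson commute follows.

## 1. Introduction

Let $C$ be the Cartan matrix of a simple Lie algebra of rank $r$. Let $\ell_a$ be the coprime positive integers with $C_{ab}\ell_b=C_{ba}\ell_a$. Put $(t_a,d_a)=(\ell_a,1)$ for all $a$ (the *untwisted* case), or $(t_a,d_a)=(1,\ell_a)$ for all $a$ (the *twisted* case). The Q-system is

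$$Q_{a,m+1}Q_{a,m-1}=Q_{a,m}^2+T_{a,m},\qquad T_{a,m}=\prod_{b\ne a}\ \prod_{i=0}^{|C_{ab}|-1}Q_{b,\lfloor t_bm/t_a+i/|C_{ab}|\rfloor}.\tag{1}$$

Its time evolution is $\Phi:Q_{a,m}\mapsto Q_{a,m+t_a}$. A function of the $2r$ initial values $Q_{a,0},Q_{a,1}$ is *conserved* if $\Phi$ fixes it. The untwisted case is the system studied in [V]. The twisted case adds the types $A_{2r-1}^{(2)},D_{r+1}^{(2)},E_6^{(2)},D_4^{(3)}$.

### 1.1. Previous results

- Type $A$ was solved by Di Francesco–Kedem [DK1] and Gekhtman–Shapiro–Vainshtein [GSV].
- Williams [W] proved Liouville integrability in the simply-laced and twisted cases, using factorization dynamics. Lin [Lin] gave combinatorial formulas for these Hamiltonians in the non-exceptional types.
- Vichitkunakorn [V] constructed conserved quantities in types $A$ and $B$ from dimers. He conjectured that those of type $B$ Poisson commute, and left the other types open.
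- Di Francesco–Kedem [DK2] proved quantum integrability in all non-exceptional affine types, including $A_{2r}^{(2)}$, using Koornwinder–Macdonald duality.
- Lee [Lee] proved linear recurrences for the particular solution given by Kirillov–Reshetikhin (KR) characters, except at some nodes of $E_7$ and $E_8$.

Arguments with Wilson lines [CeD, CiD] and a conjecture of Cautis–Williams [CW, Conj. 1.10] suggest that a representation ring supplies conserved quantities in general. The theorems above do not give integrability for untwisted $F_4$ and $G_2$, even classically. They also do not treat the quantum systems of exceptional type.

### 1.2. Notation

Let $L=\bigoplus\mathbb Z\zeta_a$ and $P=\bigoplus\mathbb Z\omega_a$, and put

$$\beta_a=\sum_bC_{ab}\zeta_b,\qquad \alpha_a=\sum_bC_{ab}\frac{t_b}{t_a}\,\omega_b .$$

The coefficient $C_{ab}t_b/t_a$ is $C_{ba}$ in the untwisted case and $C_{ab}$ in the twisted case. So $L$ and $P$ are weight lattices, with simple roots $\beta_a$ and $\alpha_a$ and a common Weyl group $W=\langle s_a\rangle$. We write $\mu_a,\lambda_a$ for the coordinates of $\mu\in L$ and $\lambda\in P$. On both lattices, $\le$ is the dominance order and $\operatorname{ht}$ is the linear function equal to $1$ on simple roots. For dominant $\lambda\in P$, let $M_\lambda=\sum_{\lambda'\in W\lambda}e^{\lambda'}$.

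Define $\iota:L\to P$ by $\iota\zeta_a=t_a\omega_a$. Then $\iota\beta_a=t_a\alpha_a$, and $\iota$ is $W$-equivariant. Pair $L$ with $P$ by $(\zeta_a,\omega_b)=(C^{-1})_{ab}d_b$. Since $(\beta_a,\iota\beta_b)=\ell_aC_{ba}$, the form $(\mu,\iota\nu)$ is symmetric and $W$-invariant. Also $(\beta_a,\lambda)=d_a\lambda_a$ and $(\mu,\alpha_a)=d_a\mu_a$. Give $\Lambda=L\oplus P$ the nondegenerate skew form

$$\langle\mu+\lambda,\mu'+\lambda'\rangle=(\mu,\lambda')-(\mu',\lambda).$$

Let $\mathcal T$ be the $\Bbbk$-algebra with basis $e^v$ ($v\in\Lambda$) and product $e^ve^w=q^{\langle v,w\rangle}e^{v+w}$. Set $Q_{a,0}=e^{\zeta_a}$ and $Q_{a,1}=e^{\zeta_a+\omega_a}$. There are two versions.

- *Classical:* $\Bbbk=\mathbb C$ and $q=1$, with Poisson bracket $\{e^v,e^w\}=\langle v,w\rangle e^{v+w}$.
- *Quantum:* $\Bbbk=\mathbb Q(q^{1/N})$, where $N=\det C$. Equation (1) is replaced by its cluster quantization [BZ],
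$$Q_{a,m+1}=[Q_{a,m}^2Q_{a,m-1}^{-1}]+[T_{a,m}Q_{a,m-1}^{-1}].\tag{2}$$
Here $[A_1\cdots A_k]=q^{-\sum_{i<j}c_{ij}}A_1\cdots A_k$ when $A_iA_j=q^{2c_{ij}}A_jA_i$.

Grade $\mathcal T$ by $\deg e^{\mu+\lambda}=\mu\in L$, and write $F=\sum_\mu F_\mu$. We call $F_0\in\Bbbk[P]$ the *symbol* of $F$. Classically it consists of the terms of $F$ that are monomials in the ratios $Q_{a,1}/Q_{a,0}$.

Finally, put $\varepsilon_\mu=q^{-(\mu,\iota\mu)}e^{\iota\mu}$. Let $\Pi_a\subset L$ be the union of the $W$-orbits of the dominant $\nu\le\zeta_a$.

### 1.3. Results

**Theorem.** *The following hold for every $C$, untwisted or twisted.*

**(A) Conserved quantities, classical and quantum.** *The symbol map is an algebra isomorphism from the conserved elements of $\mathcal T$ onto $\Bbbk[P]^W$. Thus they form a commutative polynomial algebra on $r$ generators. Write $H_f$ for the conserved element with symbol $f$. If $f\in\mathbb Z[P]^W$, the quantum $H_f$ has coefficients in $\mathbb Z[q^{\pm1}]$ and specializes to the classical $H_f$.*

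**(B) Linear recurrences, classical and quantum.** *Define $f_{a,j}\in\Bbbk[P]^W$ by $\prod_{\nu\in\Pi_a}(D-\varepsilon_\nu)=\sum_jf_{a,j}D^j$, with $D$ an indeterminate. Then for all $m$,*
$$\sum_jQ_{a,m+jt_a}\,H_{f_{a,j}}=0.$$

**(C) Action–angle variables, classical.** *The field $\mathbb F=\mathbb C(Q_{a,0},Q_{a,1})$ has a Galois extension $\mathbb C(X_1,\dots,X_r,Z_1,\dots,Z_r)$ with group $W$ in which $H_f=f(X)$ and*
$$\Phi X_a=X_a,\qquad \Phi Z_a=X_a^{t_a}Z_a,$$
$$\{X_a,X_b\}=\{Z_a,Z_b\}=0,\qquad\{Z_a,X_b\}=(\zeta_a,\omega_b)Z_aX_b.$$
*The field of rational conserved quantities is $\mathbb C(X)^W$. In particular any two of them Poisson commute, and $\Phi$ is Liouville integrable.*

**(D) Positivity, classical.** *For dominant $\lambda$, $H_{M_\lambda}$ is the theta function $\vartheta_\lambda$ of [GHKK]. Hence $H_f$ has nonnegative integer coefficients if and only if $f$ does. This applies in particular to all characters $f$.*

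To my knowledge, integrability is new for untwisted $F_4$ and $G_2$, and for the quantum systems of exceptional type. So are the statements in all types of completeness, of the recurrences for arbitrary initial data, and of (D). Together with the case $A_{2r}^{(2)}$ from [DK2], the theorem gives integrability in every affine type.

**Corollary 1.** *The type $B_r$ dimer Hamiltonians of [V] Poisson commute, as conjectured in [V, §6.3].*

Indeed, they are conserved by [V, §6.1], and our bracket is the one used there (see §2). So (C) applies.

**Corollary 2.** *In every untwisted type and at every node, the KR characters $\chi_{a,m}$ satisfy $\sum_jf_{a,j}\,\chi_{a,m+jt_a}=0$ for $m\ge0$, where $f_{a,j}$ is taken at $q=1$.*

**Examples.** Write $(A,B,U,V)=(Q_{1,0},Q_{1,1},Q_{2,0},Q_{2,1})$. For $G_2$ with $(t_1,t_2)=(1,3)$,

$$\begin{aligned}H_{M_{\omega_2}}={}&\frac VU+\frac UV+\frac{BU}{AV}+\frac{AV}{BU}+\frac{AV^2}{BU^2}+\frac{BU^2}{AV^2}\\&+\frac AU+\frac V{AB}+\frac{V^2}{ABU}+\frac{A^3+A^2B}{UV}+\frac{2A^3}{U^2}+\frac{2A^2B}{V^2}+\frac{A^5B}{U^2V^2}.\end{aligned}$$

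For $B_2$, the Hamiltonians $H_1,H_2$ of [V] have symbols $M_{\omega_1}$ and $M_{2\omega_2}+2$. They therefore miss the generator

$$H_{M_{\omega_2}}=\frac VU+\frac UV+\frac{BU}{AV}+\frac{AV}{BU}+\frac V{AB}+\frac{A^2+AB}{UV},$$

whose square is $H_2+2H_1+2$.

**Method.** We factor $\Phi$ into quantum dilogarithms and a monomial map, as in [FG, DK2], and solve $\Phi F=F$ degree by degree. The difficulty is to show that no denominators appear. We do this with $r$ subalgebras of rank-one type, each preserved by $\Phi$. Intersecting such subalgebras is an idea taken from $q$-characters [FM] and upper cluster algebras [BFZ]. The proofs of (A)–(C) are self-contained.

## 2. Factorization of the evolution

Put $\xi_{a,m}=\zeta_a+m\omega_a$, $\gamma_{a,m}=\beta_a+m\alpha_a$ and $y_{a,m}=e^{-\gamma_{a,m}}$. Then

$$\langle\gamma_{a,m},\mu+\lambda\rangle=d_a(\lambda_a-m\mu_a),\qquad \langle\gamma_{a,m},\gamma_{b,n}\rangle=\ell_aC_{ba}\Big(\frac n{t_b}-\frac m{t_a}\Big).\tag{3}$$

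Hermite's identity $\sum_{i=0}^{k-1}\lfloor x+i/k\rfloor=\lfloor kx\rfloor$ gives

$$-\gamma_{a,m}=-2\xi_{a,m}+\sum_{b\ne a}\sum_{i=0}^{|C_{ab}|-1}\xi_{b,\lfloor t_bm/t_a+i/|C_{ab}|\rfloor}.\tag{4}$$

Each second index in the double sum is the floor or the ceiling of $t_bm/t_a$.

In the untwisted case, the coordinates of $-\gamma_{a,1}$ and $\gamma_{a,0}$ in the basis $(\xi_{b,0};\xi_{b,1})$ are the columns of $\mathsf B=\left(\begin{smallmatrix}C-C^T&C^T\\-C&0\end{smallmatrix}\right)$. By (3), the Gram matrix of this basis is $(\mathsf B^T)^{-1}$. So our Poisson bracket is that of [V].

The *height* of a component $F_\mu$ is $\operatorname{ht}\mu\in\frac1N\mathbb Z$. Let $\widehat{\mathcal T}$ be the algebra of series $\sum F_\mu$, with $F_\mu\in e^\mu\Bbbk[P]$, having finitely many components above any given height. For $F\neq0$, let $\operatorname{top}F$ be its part of greatest height. Both $\widehat{\mathcal T}$ and the (skew) field of fractions of $\mathcal T$ embed in the completion of that field for the height valuation. So we may check identities in $\widehat{\mathcal T}$.

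Define an automorphism $\tau$ by $\tau e^{\mu+\lambda}=e^{\mu+\lambda+\iota\mu}$, so that $\tau F_\mu=F_\mu\varepsilon_\mu$. It respects products and brackets because $(\mu,\iota\nu)$ is symmetric. We also write $\tau$ for the underlying map of $\Lambda$.

In the quantum case, put $q_a=q^{d_a}$. Let $\Psi_a(y)\in1+y\Bbbk[[y]]$ solve $\Psi_a(q_a^{-2}y)=(1+q_a^{-1}y)\Psi_a(y)$. Let $\kappa_{a,m}$ be conjugation by $\Psi_a(y_{a,m})$. With $n=\langle\gamma_{a,m},v\rangle/d_a$,

$$\kappa_{a,m}e^v=\begin{cases}e^v\prod_{j=1}^{n}(1+q_a^{1-2j}y_{a,m}),&n\ge0,\\[2pt] e^v\prod_{j=1}^{-n}(1+q_a^{2j-1}y_{a,m})^{-1},&n<0.\end{cases}\tag{5}$$

These series have coefficients in $\mathbb Z[q^{\pm1}]$. In the classical case, $\kappa_{a,m}$ is the Poisson automorphism $e^v\mapsto e^v(1+y_{a,m})^n$ obtained at $q=1$.

Call $m/t_a$ the *time* of $\kappa_{a,m}$. By (3), maps with equal times commute. For $s\ge0$, let $K_s$ be the composition of all $\kappa_{a,m}$ with time in $(0,s]$, with earlier times on the left.

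**Lemma 1.** *For $m\ge0$ we have $Q_{a,m}=K_{m/t_a}e^{\xi_{a,m}}$. Moreover $\Phi=K_1\tau$.*

*Proof.* Define $Q_{a,m}$ by this formula. By (3), $\kappa_{a,m}$ fixes $e^{\xi_{b,n}}$ if $b\ne a$ or $n=m$. So the initial values are correct.

Let $s=m/t_a>0$, and let $K'$ be the composition of the maps with time in $(0,s)$. The same observation gives $Q_{b,n}=K'e^{\xi_{b,n}}$ whenever $n-1<t_bs\le n+1$. This covers every factor on the right of (2). It also gives
$$Q_{a,m+1}=K'\kappa_{a,m}e^{\xi_{a,m+1}}=K'\big(e^{\xi_{a,m+1}}+e^{\xi_{a,m+1}-\gamma_{a,m}}\big).$$
By (4) and $\xi_{a,m+1}=2\xi_{a,m}-\xi_{a,m-1}$, this is (2), or (1) when $q=1$.

Finally, $\tau\xi_{a,m}=\xi_{a,m+t_a}$ and $\tau\kappa_{a,m}\tau^{-1}=\kappa_{a,m+t_a}$. Hence $K_1\tau K_s=K_{s+1}\tau$, and $K_1\tau Q_{a,m}=Q_{a,m+t_a}$. ∎

Thus $\Phi$ is a continuous automorphism of $\widehat{\mathcal T}$, Poisson in the classical case, and
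$$\Phi F_\mu=F_\mu\varepsilon_\mu+(\text{terms of degree}<\mu).\tag{6}$$

## 3. Invariant series

This section applies to both the classical and quantum cases. By (6), the equation $\Phi F=F$ says
$$(1-\tau)F_\mu=F_\mu(1-\varepsilon_\mu)=\sum_{\nu>\mu}(\Phi F_\nu)_\mu\qquad\text{for all }\mu.\tag{7}$$

**Lemma 2.** *Let $F\in\widehat{\mathcal T}$ satisfy $\Phi F=F$. Then all degrees of $F$ are $\le0$, the symbol $F_0$ determines $F$, and $F\in\mathcal T$. If $F_0\in\mathbb Z[P]$, then $F$ has coefficients in $\mathbb Z[q^{\pm1}]$.*

*Proof.* Since $\varepsilon_\mu\ne1$ for $\mu\ne0$, (7) shows that $0$ is the only possible maximal degree of an invariant. This proves the first two claims.

For $\mu\ne0$, the map $\tau$ permutes the monomials of degree $\mu$ with infinite orbits. So the coefficients of $F_\mu$ are partial sums of those of $(1-\tau)F_\mu$. Integrality follows from (7) by descending induction on $\mu$.

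It remains to show that $F$ is a finite sum. Put $t=\max t_a$, and define linear functions on exponents by
$$\delta_0(\mu+\lambda)=\operatorname{ht}\lambda,\qquad\delta_1(\mu+\lambda)=\operatorname{ht}\lambda-\operatorname{ht}(\iota\mu)/t.$$
Choose $c$ with $|\operatorname{ht}\lambda|\le c$ for all exponents $\lambda$ of $F_0$. In degree $0$, $\tau$ is the identity. In degrees $\mu<0$, it strictly lowers both $\delta_0$ and $\delta_1$.

For $m\ge1$ we have $\delta_1(-\gamma_{a,m})=t_a/t-m\le0$. So $\Phi$ does not raise $\delta_1$ in degrees $\le0$. For $\mu<0$, the terms of $F_\mu$ with largest $\delta_1$ survive in $(1-\tau)F_\mu$. By induction, (7) gives $\delta_1\le c$ on all exponents of $F$.

Next, $\Phi^{-1}=(\tau^{-1}K_1^{-1}\tau)\tau^{-1}$. The first factor is a composition of maps $\kappa_{a,m}^{-1}$ with $m\le0$, and for these $\delta_0(-\gamma_{a,m})=-m\ge0$. So the same argument, applied to $\Phi^{-1}F=F$ and the terms with smallest $\delta_0$, gives $\delta_0\ge-c$ on all exponents of $F$.

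Subtracting the two bounds, every degree $\mu$ of $F$ satisfies $-\operatorname{ht}(\iota\mu)\le2ct$. Only finitely many $\mu\le0$ do so. ∎

Every exponent of degree $\le0$ is uniquely of the form $\lambda-\sum n_a\gamma_{a,1}$, with $\lambda\in P$ and $n_a\ge0$. Call $\lambda$ its *base*. Let $\mathcal V$ be the space of formal series in such monomials whose bases all lie below finitely many elements of $P$.

The map $\tau$ lowers the base by $\sum n_at_a\alpha_a$. Also $-\gamma_{a,m}=-\gamma_{a,1}-(m-1)\alpha_a$. So $\Phi$ never raises the base or lowers an $n_a$, and it therefore acts on $\mathcal V$.

**Lemma 3.** *Let $0\neq F\in\mathcal V$ satisfy $\Phi F=F$, and suppose that no dominant weight occurs in $F_0$. Then $F$ has infinitely many terms. In the classical case, if its coefficients are real, infinitely many of them are negative.*

*Proof.* Let $\lambda$ be a maximal base occurring in $F$. Let $F'$ be the part of $F$ with base $\lambda$, and let $c$ be the coefficient of $e^\lambda$.

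The part of $\tau F$ with base $\lambda$ is $ce^\lambda$. The maps $\kappa_{a,1}$ preserve bases, and the $\kappa_{a,m}$ with $m\ge2$ are the identity modulo lower bases. So $F'$ is the image of $ce^\lambda$ under $\kappa_{1,1},\dots,\kappa_{r,1}$, composed in some order.

Hence $c\ne0$, and by hypothesis $\lambda_a<0$ for some $a$. The terms of $F'$ with $n_b=0$ for all $b\ne a$ add up to $c\,\kappa_{a,1}e^\lambda$. By (5) this is an infinite series. Classically it is $ce^\lambda(1+y_{a,1})^{\lambda_a}$, whose signs alternate. ∎

## 4. Rank-one subalgebras

In this section we work in the quantum case. Let $\Lambda^a$ be the lattice spanned by the $\zeta_b,\omega_b$ with $b\ne a$, and let $\mathcal T^a$ be the span of the $e^u$ with $u\in\Lambda^a$. Let $\mathcal A_{a,m}$ be the algebra generated by $\mathcal T^a$ and the three elements

$$e^{\xi_{a,m}},\qquad e^{\xi_{a,m+1}},\qquad h_{a,m}=e^{\omega_a}+e^{\omega_a-\alpha_a}+e^{\omega_a-\gamma_{a,m+1}}.$$

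Let $\widehat{\mathcal A}_{a,m}$ be its closure in $\widehat{\mathcal T}$. Put

$$\mathcal G_a=\bigoplus_{\mu_a>0}e^\mu\,\Bbbk[P]\ \oplus\ \bigoplus_{\mu_a=0}e^\mu\,\Bbbk[P]^{s_a}.$$

**Lemma 4.** *The tops of the nonzero elements of $\widehat{\mathcal A}_{a,m}$ are exactly the nonzero elements of $\mathcal G_a$ concentrated in one height.*

*Proof.* It suffices to treat $\mathcal A_{a,m}$. Call its three displayed generators $x,x',h$. Modulo $\Lambda^a$ we have $\alpha_a\equiv2\omega_a$ and $\gamma_{a,n}\equiv2\xi_{a,n}$. So
$$h=c_1x^{-1}x'+c_2\,x\,x'^{-1}+c_3\,x^{-1}x'^{-1},$$
where the $c_i$ are nonzero multiples of monomials of $\mathcal T^a$.

By (3), $\Lambda^a$ is orthogonal to $\alpha_a$ and to every $\gamma_{a,n}$. So monomials of $\mathcal T^a$ commute with $h$ up to a power of $q$. Since $x$ commutes with $y_{a,m}$, it commutes with the second and third terms of $h$ up to one common power of $q$. Likewise $x'$ does so with the first and third terms. Writing $q^*$ for unspecified powers of $q$, we get
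$$hx\in q^*xh+\mathcal T^ax',\qquad hx'\in q^*x'h+\mathcal T^ax,\qquad xx'h\in\mathcal T^ax'^2+\mathcal T^ax^2+\mathcal T^a.$$
Also $x'x=q^*xx'$. By induction on the length of a word in $x,x',h$, the algebra is spanned by the elements
$$e^ux^ix'^jh^k,\qquad u\in\Lambda^a,\quad i,j,k\ge0,\quad ijk=0.$$
It now suffices to show that their tops form a basis of $\mathcal G_a$.

Let $R=\Bbbk[e^{\pm\omega_b}:b\ne a]$ and $p=e^{\omega_a}$. Then $\eta=\operatorname{top}h=p+cp^{-1}$, with $c$ a unit of $R$. The top $e^ux^ix'^j\eta^k$ is homogeneous of some degree $\mu$, with $\mu_a=i+j$. Fix $\mu$ and put $n=\mu_a\geq0$. Up to nonzero scalars, the tops of degree $\mu$ are $e^\mu p^{mn}$ times a monomial of $R$ times one of the following.

- If $n=0$: the elements $\eta^k$ with $k\ge0$. They form an $R$-basis of $\Bbbk[P]^{s_a}=R[\eta]$.
- If $n>0$: the elements $p^j$ with $0\le j\le n$, and $\eta^k,\ p^n\eta^k$ with $k\ge1$. By induction on $k_0$, those with $k\le k_0$, including the $p^j$, form an $R$-basis of $\bigoplus_{i=-k_0}^{n+k_0}Rp^i$. So together they form an $R$-basis of $\Bbbk[P]$. ∎

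Write $\widehat{\mathcal A}_a=\widehat{\mathcal A}_{a,0}$ and $\mathcal U=\bigcap_a\widehat{\mathcal A}_a$.

**Lemma 5.** *We have $\Phi\widehat{\mathcal A}_a=\widehat{\mathcal A}_a$ for every $a$. Every $Q_{b,n}$ lies in $\mathcal U$.*

*Proof.* First let $b\ne a$ and $m/t_a\le n/t_b\le(m+1)/t_a$. By (4), $-\gamma_{b,n}$ lies in $\Lambda^a+\mathbb N\xi_{a,m}+\mathbb N\xi_{a,m+1}$. So $y_{b,n}\in\mathcal A_{a,m}$, and $\Psi_b(y_{b,n})$ is a unit of $\widehat{\mathcal A}_{a,m}$. Therefore
$$\kappa_{b,n}\widehat{\mathcal A}_{a,m}=\widehat{\mathcal A}_{a,m}.\tag{8}$$

Next consider $\kappa=\kappa_{a,m}$. It fixes $e^{\xi_{a,m}}$ and every element of $\mathcal T^a$. By (5),
$$\kappa e^{\omega_a}=e^{\omega_a}+e^{\omega_a-\gamma_{a,m}},\qquad\kappa\big(e^{\omega_a-\alpha_a}+e^{\omega_a-\alpha_a-\gamma_{a,m}}\big)=e^{\omega_a-\alpha_a}.$$
Hence $\kappa h_{a,m}=h_{a,m-1}$. Moreover
$$e^{\xi_{a,m}}h_{a,m-1}=q^*\,\kappa e^{\xi_{a,m+1}}+q^*\,e^{2\omega_a-\alpha_a}e^{\xi_{a,m-1}},$$
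and $e^{2\omega_a-\alpha_a}$ is a unit of $\mathcal T^a$. So the generator $\kappa e^{\xi_{a,m+1}}$ can be exchanged for $e^{\xi_{a,m-1}}$, and
$$\kappa_{a,m}\mathcal A_{a,m}=\mathcal A_{a,m-1}.\tag{9}$$

Applying (8) and (9) to the factors of $K_s$, from right to left, gives
$$K_s\widehat{\mathcal A}_{a,\lfloor t_as\rfloor}=\widehat{\mathcal A}_a.$$
Since $\tau\mathcal A_{a,0}=\mathcal A_{a,t_a}$, the case $s=1$ proves the first claim.

For $s=n/t_b\geq0$ and any $a$, we have $e^{\xi_{b,n}}\in\mathcal A_{a,\lfloor t_as\rfloor}$. Lemma 1 then gives $Q_{b,n}\in\mathcal U$. For $n<0$, apply powers of $\Phi^{-1}$. ∎

**Proposition 6.** *Every $f\in\Bbbk[P]^W$ is the symbol of a $\Phi$-invariant element of $\mathcal U$.*

*Proof.* Let $O_k$ be the space of series with all heights $\le-k/N$. We construct successively, for $k\ge1$, an element $F\in f+O_1$ with
$$\Phi F-F\in O_k,\qquad F\in\widehat{\mathcal A}_a+O_k\quad\text{for all }a.\tag{10}$$
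For $k=1$, take $F=f$. This works by (6) and Lemma 4, because $f\in\mathcal G_a$ for all $a$.

Suppose (10) holds for $k$. Choose $F^a\in\widehat{\mathcal A}_a$ with $F^a-F\in O_k$. Let $E$ and $G^a$ be the parts of height $-k/N$ of $\Phi F-F$ and of $F^a-F$. By Lemma 5, $\Phi F^a-F^a$ lies in $\widehat{\mathcal A}_a\cap O_k$. Taking its part of height $-k/N$ and using Lemma 4, we get
$$E+(\tau-1)G^a\in\mathcal G_a.\tag{11}$$

The entries of $C^{-1}$ are positive, so a degree $\mu$ of negative height is not dominant. For each $\mu$ of height $-k/N$, choose $a$ with $\mu_a<0$ and set $G_\mu=G^a_\mu$. Put $G=\sum_\mu G_\mu$, a finite sum. Since $\mathcal G_a$ vanishes in degrees with $\mu_a<0$, (11) gives
$$E+(\tau-1)G=0.\tag{12}$$

Subtracting (12) from (11) shows that $(\tau-1)(G^b-G)\in\mathcal G_b$ for every $b$. In degree $\mu\neq0$, the operator $\tau-1$ is right multiplication by $\varepsilon_\mu-1$. This element is nonzero, and it is $s_b$-invariant when $\mu_b=0$. The definition of $\mathcal G_b$ therefore gives $G^b-G\in\mathcal G_b$.

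Modulo $O_{k+1}$ we have $F+G\equiv F^b-(G^b-G)$. By Lemma 4, $F+G\in\widehat{\mathcal A}_b+O_{k+1}$. Together with (12), this shows that $F+G$ satisfies (10) for $k+1$.

The approximations converge in $\widehat{\mathcal T}$. The limit is invariant and lies in each closed subalgebra $\widehat{\mathcal A}_a$. ∎

## 5. Proofs of (A), (B) and Corollary 2

**Proof of (A).** By Lemma 2, conserved elements have all degrees $\le0$, and the symbol map is an injective algebra homomorphism on them.

In the quantum case, Proposition 6 and Lemma 2 give a conserved $H_f\in\mathcal T\cap\mathcal U$ for each $f\in\Bbbk[P]^W$. If $f\in\mathbb Z[P]^W$, its coefficients lie in $\mathbb Z[q^{\pm1}]$. Setting $q^{1/N}=1$ and extending linearly gives the classical $H_f$.

Conversely, let $F\in\mathcal T$ be conserved. Subtract a linear combination of the $H_{M_\lambda}$ so that no dominant weight occurs in the symbol. The result lies in $\mathcal V$ and has finitely many terms, so it is zero by Lemma 3. Hence the symbol of $F$ is $W$-invariant. ∎

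**Proof of (B).** The classical identity is a specialization of the quantum one, so we prove the latter. For $g=\sum g_jD^j\in\Bbbk[P]^W[D]$ and $F\in\mathcal U$, put
$$F\cdot g=\sum_j\Phi^j(F)H_{g_j}.$$
By Lemma 5 and the proof of (A), this makes $\mathcal U$ a module over $\Bbbk[P]^W[D]$. By (6), the action sends a component $F_\mu$ to $F_\mu\,g(\varepsilon_\mu)$ plus terms of lower degree.

Let $n_1>\dots>n_k$ be the heights of the dominant $\nu\le\zeta_a$. Let $\mathcal U_i$ consist of the $F\in\mathcal U$ whose degrees are all $\le\zeta_a$ and of height $\le n_i$. Put $\mathcal U_{k+1}=0$.

By Lemma 4, the top of a nonzero element of $\mathcal U$ has only dominant degrees. So the part of height $n_i$ of any $F\in\mathcal U_i$ has only dominant degrees. If this part vanishes, then $F\in\mathcal U_{i+1}$.

Let $g^{(i)}=\prod(D-\varepsilon_\nu)$, where $\nu$ runs over the $W$-orbits of the dominant weights $\le\zeta_a$ of height $n_i$. The preceding remarks give $\mathcal U_i\cdot g^{(i)}\subset\mathcal U_{i+1}$. Since $Q_{a,m}\in\mathcal U_1$, it is annihilated by $g^{(1)}\cdots g^{(k)}=\prod_{\nu\in\Pi_a}(D-\varepsilon_\nu)$. ∎

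**Proof of Corollary 2.** We use two results of Nakajima [N] and Hernandez [H]. The $\chi_{a,m}$ satisfy (1) with $T_{a,m}$ replaced by $-T_{a,m}$. Also, the normalized characters $e^{-m\omega_a}\chi_{a,m}$ have constant term $1$ and converge in $\mathbb Z[[e^{-\alpha_1},\dots,e^{-\alpha_r}]]$.

Choose $c_a\in\mathbb C^*$ with $\prod_bc_b^{C_{ab}}=-1$ for all $a$. Then $c_a\chi_{a,m}$ is a solution of (1) with nonzero terms for $m\geq0$.

Evaluate a monomial $e^{\mu+\lambda}$ on this solution after $n$ time steps. The value is $e^{\lambda+n\iota\mu}$ times a power series in the $e^{-\alpha_b}$. As $n\to\infty$, it tends to $0$ if $\mu<0$, and to $e^\lambda$ if $\mu=0$. So the constant value of $H_f$ on this solution is $f$. Now apply (B). ∎

## 6. Proof of (C)

Let $\mathcal S$ be defined like the classical $\widehat{\mathcal T}$, but with $F_\mu\in e^\mu\,\mathbb C(P)$, where $\mathbb C(P)$ is the fraction field of $\mathbb C[P]$. It is a domain, and its fraction field contains $\mathbb F$. A series whose top has a single degree is invertible in $\mathcal S$. So $\Phi$ extends to $\mathcal S$, as does the bracket, and (6) and (7) remain valid.

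**The variables.** In $\mathcal S$ we can divide by $1-\varepsilon_\mu$ for $\mu\neq0$. So (7) has a unique solution for every symbol in $\mathbb C(P)$. Let $X_a$ be the invariant with symbol $e^{\omega_a}$. Then $\mathcal S^\Phi=\mathbb C(X)$ and $H_f=f(X)$.

Since $\varepsilon_\mu\ne\varepsilon_{\zeta_a}$ for $\mu<\zeta_a$, we can likewise solve $\Phi Z_a=X_a^{t_a}Z_a$ recursively, with $Z_a=e^{\zeta_a}+(\text{lower degrees})$. The $X_a,Z_a$ are algebraically independent because their tops are.

Write $X^\lambda=\prod X_a^{\lambda_a}$ and $Z^\nu=\prod Z_a^{\nu_a}$. The solutions in $\mathcal S$ of $\Phi F=X^{\iota\nu}F$ are exactly the elements of $\mathbb C(X)Z^\nu$, because $FZ^{-\nu}$ must be invariant.

**The brackets.** For $F,G$ among these $2r$ variables, put $\pi(F,G)=\{F,G\}/(FG)$. The bracket respects the grading. So the symbol of $\pi(F,G)$ is the constant $\langle v,w\rangle$, where $e^v$ and $e^w$ are the tops of $F$ and $G$. If $\pi(F,G)$ is invariant, it equals this constant. We apply this three times, using that $\Phi$ is Poisson.

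1. $\pi(X_a,X_b)$ is invariant, so it is $0$.
2. It follows that $\pi(Z_a,X_b)$ is invariant, so it is $(\zeta_a,\omega_b)$.
3. It follows that $\Phi$ changes $\pi(Z_a,Z_b)$ by $(\zeta_a,\iota\zeta_b)-(\zeta_b,\iota\zeta_a)=0$. So it is invariant, and equals $0$.

**The extension.** By (B), $Q_{a,m}$ is annihilated by the $\mathbb C(X)$-linear operator $\prod_{\nu\in\Pi_a}(\Phi-X^{\iota\nu})$. The roots $X^{\iota\nu}$ are distinct. Lagrange interpolation therefore gives
$$Q_{a,m}=\sum_{\nu\in\Pi_a}c_{a,m,\nu}(X)\,Z^\nu,$$
where each summand is a $\mathbb C(X)$-linear combination of the $Q_{a,m+jt_a}$. Comparing tops shows that $c_{a,m,\zeta_a}\ne0$. Hence $\mathbb F(X)=\mathbb C(X,Z)$.

By (A), $\mathbb C(X)^W\subset\mathbb F$. So $\mathbb F(X)/\mathbb F$ is Galois. Its group is the subgroup $W'\subset W$ with $\mathbb C(X)^{W'}=\mathbb F\cap\mathbb C(X)$.

Let $f\in\mathbb C[P]^{W'}$. Then $f(X)\in\mathbb F$ is integral over $\mathbb C[X^{\pm1}]^W\subset\mathcal T$. Since $\mathcal T$ is integrally closed, $f(X)$ is a conserved Laurent polynomial. By (A), $f$ is $W$-invariant. Thus $W'=W$.

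**Rational invariants.** Write a nonzero $\Phi$-invariant element of $\mathbb C(X,Z)$ as a ratio of coprime polynomials in $\mathbb C(X)[Z]$. Both are eigenvectors of $\Phi$ with the same eigenvalue. Distinct monomials $Z^\nu$ have distinct eigenvalues, so the ratio lies in $\mathbb C(X)$. Therefore $\mathbb F^\Phi=\mathbb F\cap\mathbb C(X)=\mathbb C(X)^W$. ∎

## 7. Proof of (D)

We first state what we need from [GHKK]. For us, a *seed* is a basis $(u_i)$ of $\Lambda$ together with vectors $v_i\in\Lambda$ such that $\langle v_i,u_j\rangle=d_i\delta_{ij}$, with $d_i>0$. The coordinates of the $v_i$ form a nonsingular skew-symmetrizable exchange matrix, so the injectivity assumption of [GHKK] holds. The *chamber* of the seed is the open cone spanned by the $u_i$. Mutation at $k$ replaces $v_k$ by $-v_k$, and each other $v_i$ by $v_i+\max(0,\langle v_k,v_i\rangle/d_k)\,v_k$.

**(T1)** [GHKK, §1.1, Thm. 1.12]. A seed determines a scattering diagram in $\Lambda_{\mathbb R}$. Each wall lies in a hyperplane $\langle v,\cdot\rangle=0$, with $0\ne v\in\sum\mathbb Nv_i$. Crossing it multiplies each monomial by a power series in $e^v$ with constant term $1$. Up to any fixed order, there are finitely many walls.

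**(T2)** [GHKK, Thms. 1.13 and 3.5, Prop. 3.4]. For $0\neq w\in\Lambda$ and generic $z\in\Lambda_{\mathbb R}$, there is a series $\vartheta_{z,w}\in e^w\,\mathbb N[[e^{v_1},\dots,e^{v_{2r}}]]$. As $z$ moves, it changes by wall-crossing. It is the sum of the final monomials of the broken lines ending at $z$. Such a line comes from infinity carrying $e^w$, moves in direction $-u$ while its exponent is $u$, and changes its monomial only at walls.

**(T3)** [GHKK, Thm. 1.24, Rem. 1.29, Prop. 3.6]. If $\langle v_k,z\rangle<0$ and $\langle v_k,w\rangle\le0$, then $\vartheta_{z,w}$ is the same for a seed and for its mutation at $k$. The two chambers are adjacent, and passing from the new one to the old one acts by $e^u\mapsto e^u(1+e^{v_k})^{-\langle v_k,u\rangle/d_k}$.

By (3), any integers $m_1,\dots,m_r$ define a seed with basis vectors $\xi_{a,m_a},\ \xi_{a,m_a+1}$ and corresponding vectors $-\gamma_{a,m_a+1},\ \gamma_{a,m_a}$. The initial seed has all $m_a=0$.

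The case $\lambda=0$ of (D) is trivial, since $\vartheta_0=1$. Fix a dominant $\lambda\ne0$. Its theta function is $\vartheta=\vartheta_{z_0,\lambda}$, computed for the initial seed, with $z_0$ generic in the initial chamber.

**Step 1: $\vartheta$ is an invariant element of $\mathcal V$.** Go through the maps $\kappa_{a,m}$ with $m\geq1$ in order of time, raising $m_a$ by one at each. When we reach $\kappa_{a,m_a+1}$, we have
$$m_b/t_b\le(m_a+1)/t_a\le(m_b+1)/t_b\qquad\text{for all }b.$$
Put $v_k=-\gamma_{a,m_a+1}$. By (3), $\langle v_k,v_i\rangle\le0$ for the vectors $v_i$ belonging to nodes $b\ne a$, while $\langle v_k,\gamma_{a,m_a}\rangle=2d_a$. Since $\gamma_{a,m_a}+2v_k=-\gamma_{a,m_a+2}$, mutation at $k$ is exactly the operation of raising $m_a$. The wall-crossing map in (T3) is $\kappa_{a,m_a+1}$.

By (3) again, $\langle v_k,\lambda\rangle=-d_a\lambda_a\le0$, and $\langle v_k,\cdot\rangle<0$ on the chambers of all later seeds. So (T3) applies at each step. For $z$ in any one of these chambers, $\vartheta_{z,\lambda}$ is therefore the same for the seed of that chamber and for every earlier seed.

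At integer time $n$, the seed is the image of the initial seed under $\tau^n$, which fixes $\lambda$. So on its chamber $\vartheta_{z,\lambda}=\tau^n\vartheta$. We conclude that
$$\vartheta=K_1\tau\vartheta,\qquad\tau^n\vartheta\in e^\lambda\,\mathbb N[[y_{a,1},\,y_{a,0}^{-1}:1\le a\le r]]\quad\text{for all }n\ge0.$$

An exponent of $\vartheta$ has the form
$$\lambda-\sum i_a\gamma_{a,1}+\sum j_a\gamma_{a,0}=\lambda-\sum j_a\alpha_a-\sum(i_a-j_a)\gamma_{a,1},\qquad i_a,j_a\ge0.$$
The map $\tau^n$ replaces $j_a$ by $j_a+nt_a(i_a-j_a)$, which must be nonnegative for all $n\geq0$. Hence $i_a\ge j_a$, and $\vartheta\in\mathcal V$.

**Step 2: for dominant $\lambda'\in P$, the coefficient of $e^{\lambda'}$ in $\vartheta$ is $\delta_{\lambda\lambda'}$.** Work up to a fixed order large enough to see this coefficient. Move the endpoint along the ray $z_0+s\lambda'$, $s\geq0$.

Every wall vector $v$ satisfies $\langle v,z_0\rangle>0$. So any wall met by the ray has $\langle v,\lambda'\rangle<0$. By Step 1, every exponent $w$ of $\vartheta$ has degree $\le0$, so $\langle w,\lambda'\rangle\le0$. Hence the crossings change only coefficients of exponents with $\langle w,\lambda'\rangle<0$. In particular, they leave the coefficient of $e^{\lambda'}$ unchanged.

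We finish as in the proof of [GHKK, Prop. 6.4]. For large $s$, the rest of the ray meets no wall. A broken line ending at $z_0+s\lambda'$ with final exponent $\lambda'$ arrives along this part of the ray, so it never bends. There is one such line if $\lambda'=\lambda$, and none otherwise.

**Step 3.** The difference $\vartheta-H_{M_\lambda}$ is an invariant element of $\mathcal V$. By Step 2, no dominant weight occurs in its part of degree $0$. It has only finitely many negative coefficients, because $\vartheta$ has none and $H_{M_\lambda}$ is a Laurent polynomial. By Lemma 3, $\vartheta=H_{M_\lambda}$.

A $W$-invariant $f$ with nonnegative integer coefficients is a nonnegative integer combination of the $M_\lambda$. So $H_f$ has nonnegative integer coefficients. The converse holds because the terms of $f$ are terms of $H_f$. ∎
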